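\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Si}{\Sigma}

\title[Intrinsic diameter of spheres in PSC 3-spheres]{Spheres of bounded intrinsic diameter in 3-spheres of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be a Riemannian $3$-sphere with scalar curvature $R_g\geq\Lambda_0>0$. We construct a tree foliation of $M$ by embedded $2$-spheres of area at most $202/\Lambda_0$ and intrinsic diameter at most $C/\sqrt{\Lambda_0}$, where $C$ is universal. This proves a conjecture of Y. Liokumovich, D. Maximo and R. Rotman.
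\end{abstract}

\maketitle

\section{Introduction}

A closed $3$-manifold whose scalar curvature is bounded below by a positive constant can have arbitrarily large diameter and volume, but it can be sliced into small surfaces. M. Gromov and H. B. Lawson showed in \cite{GL} that, in the simply connected case, it maps to a graph with fibers of bounded diameter. Assuming also positive Ricci curvature, F. Marques and A. Neves found sweepouts with sharp area bounds \cite{MN}. Y. Liokumovich and D. Maximo then constructed Morse functions whose level sets have components of bounded area, genus and diameter \cite{LM}. Gromov conjectured analogous results in all dimensions \cite{Gr}, and a proof of the diameter part of his conjecture has recently appeared in \cite{OAI}.

These results measure diameter in the ambient manifold. That is a serious restriction if one wants to slice the slices again. A $2$-sphere of bounded area and bounded \emph{intrinsic} diameter can be swept out by closed curves of bounded length \cite{LNR}, and neither bound can be dropped \cite{Sa,Li13}. A bound on the ambient diameter does not help, because long thin fingers can be coiled up in a small ball.

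Liokumovich, Maximo and R. Rotman met this difficulty in \cite{LMR}, where they proved that a closed $3$-manifold with $R_g\geq 6$ has a closed geodesic of length at most $22500$. They conjectured that a $3$-sphere of positive scalar curvature has a tree foliation with both area and intrinsic diameter under control \cite[Conjecture 1.1]{LMR}. In its absence they worked with a weaker property of the leaves, called $L$-shortness, in which short arcs are allowed to leave the leaf.

Our main result is their conjecture. Throughout the paper, the diameter of a surface is taken in its own length metric. Tree foliations are recalled in Definition \ref{def:tree}.

\begin{mainthm}\label{thm:A}
There is a universal constant $C$ with the following property. Every Riemannian $3$-sphere with scalar curvature $R_g\geq\Lambda_0>0$ admits a tree foliation $\{\Si_t\}_{t\in T}$ such that
$$\Area(\Si_t)\leq \frac{202}{\Lambda_0},\qquad \diam(\Si_t)\leq\frac{C}{\sqrt{\Lambda_0}}\qquad\text{for all }t\in T.$$
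\end{mainthm}

In particular, each regular leaf can be swept out by closed curves of length at most $C'/\sqrt{\Lambda_0}$ that stay in the leaf.

We deduce Theorem \ref{thm:A} from a statement that involves no curvature assumption. It concerns geometrically prime regions (Definition \ref{def:prime}), which are punctured $3$-spheres with one ``large'' boundary sphere and no closed minimal surfaces in the interior. The \emph{inradius} of a disc is the largest intrinsic distance from one of its points to its boundary.

\begin{mainthm}\label{thm:B}
Let $N$ be a geometrically prime region whose large boundary sphere is strictly mean convex and has area less than $A$. Suppose that
\begin{enumerate}
\item each of the other boundary spheres has area at most $A'$;
\item each boundary sphere has diameter at most $D$;
\item each stable minimal disc in $N$ of area at most $A+A'$ has inradius at most $\rho$.
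\end{enumerate}
Then $N$ admits a tree foliation whose leaves have area at most $2(A+A')$ and diameter at most $C(\sqrt{A+A'}+D+\rho)$, where $C$ is universal.
\end{mainthm}

For example, a strictly mean convex ball in $\R^3$ satisfies the hypotheses with $A'=0$ and $\rho=\sqrt{A/\pi}$. In this setting P. Gianniotis and R. Haslhofer have bounded the intrinsic diameter along Mean Curvature Flow \cite{GH}, with constants that depend on the geometry of the initial surface. The bound in Theorem \ref{thm:B} depends only on its area and diameter.

Both theorems are three-dimensional, and Theorem \ref{thm:A} concerns only the sphere. We make no progress on Gromov's conjecture about slicing by surfaces of bounded area in dimensions $n\geq4$. We do not compute $C$, and we do not improve the length bound of \cite{LMR}.

\subsection{Proof overview}
In Section \ref{sec:reduction} we reduce Theorem \ref{thm:A} to Theorem \ref{thm:B}, using the decomposition of \cite{LM}.

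We take three ideas from \cite{LMR}: replacing Mean Curvature Flow by a sequence of local operations, pinching a sphere along least area discs, and shortening a long sphere by cutting along level curves of a distance function. The local operation in \cite{LMR} is area minimization in a small ball, and this is where control of the intrinsic diameter is lost. Our only local operation is to cut along curves of bounded total length. In Section \ref{sec:surgery} we show that such a cut can be carried out through spheres of bounded diameter, provided that each disc is closed up in the right order.

We therefore need short curves at arbitrarily small scales. To find them we keep track of one more quantity, the total mean curvature $\int H$. A bound on it implies that the area in a small ball of radius $r$ is $O(r)$, so that most small geodesic spheres cut out short curves. A cut increases $\int H$ by a bounded amount. On the other hand, any measure on a $2$-sphere of bounded area can be bisected by curves of bounded length. Applying this to the measure $H\,dA$, we can always return to universal bounds for both $\int H$ and the diameter.

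It remains to show that the process ends. In Section \ref{sec:small} we foliate small mean convex balls by cutting them along minimal coordinate planes. In Section \ref{sec:proof} we suppose that Theorem \ref{thm:B} fails, and follow a nested sequence of pieces for which it fails. The boundary of their intersection is a minimal surface, so the pieces shrink to a boundary sphere of $N$. Drilling a hole through one of these thin shells leads to a contradiction.

\section{Reduction to geometrically prime regions}\label{sec:reduction}

\begin{definition}\label{def:tree}
Let $U$ be $S^3$, or a compact region in $S^3$ bounded by spheres. Consider a Morse function on $U$ that is locally constant on $\partial U$ and has no critical points there. The connected components of its level sets are called \emph{leaves}. They form a \emph{tree foliation} if each leaf contains at most one critical point and each regular leaf is a $2$-sphere.
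\end{definition}

The space of leaves is then a tree, and this agrees with the definition in \cite{LMR}. A singular leaf is a point, or a pair of spheres with one common point. It is a limit of regular leaves, so it inherits their area and diameter bounds.

Tree foliations can be glued along a common boundary sphere. One changes the sign of one function if necessary, adds a constant, and smooths. The new leaves are $C^1$-close to the common sphere.

\begin{definition}\label{def:prime}
A compact Riemannian $3$-manifold $N$ is \emph{geometrically prime} if it is diffeomorphic to $S^3$ with finitely many open balls removed, its interior contains no closed embedded minimal surface, and all of its boundary spheres are minimal except possibly for a distinguished one, called \emph{large}.
\end{definition}

We use the following decomposition. It comes from \cite[Theorem 2.7]{LM}, and is stated in this form in \cite[Section 3.4]{LMR}.

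\begin{proposition}\label{prop:prime}
A $3$-sphere with a bumpy metric of positive scalar curvature can be cut along finitely many disjoint minimal spheres into geometrically prime regions. In each region the large sphere has Morse index $1$ and the other boundary spheres are stable.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:A} from Theorem \ref{thm:B}]
Scale so that $\Lambda_0=6$. By \cite{Wh}, after changing lengths by a factor arbitrarily close to $1$, we may assume that the metric is bumpy and still has $R_g\geq6$.

Stable minimal spheres have area at most $4\pi/3$, and minimal spheres of index $1$ have area at most $4\pi$ \cite[Proposition A.1]{MN}. The diameters of such spheres, and the inradii of stable minimal discs, are bounded by a universal constant (\cite{SY}, \cite{GL}, \cite[Corollary 2.4]{LM}).

In each region of Proposition \ref{prop:prime}, push the large sphere slightly inwards along the first eigenfunction of its Jacobi operator. This foliates a thin collar and leaves a geometrically prime region with strictly mean convex large sphere. Apply Theorem \ref{thm:B} with $A=4\pi+\eps$ and $A'=4\pi/3$, and glue. The leaves have universally bounded diameter, and their area exceeds $32\pi/3$ by an arbitrarily small amount. The theorem follows since $64\pi<202$.
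\end{proof}

In the rest of the paper we prove Theorem \ref{thm:B}. Put $a=A+A'$ and scale so that
$$a\leq1,\qquad D\leq1,\qquad \rho\leq1.$$
Regard $N$ as a subset of $M=S^3$ and extend the metric arbitrarily. We write $B(p,r)$ for geodesic balls in $M$.

The letter $C$ denotes universal constants. We will only cut spheres of diameter at most $Q$ along curves of total length at most $Q$. Here $Q\geq1300$ is universal, and is chosen larger than the constants that appear in Section \ref{sec:small}, which do not depend on it. We then fix $d=C_0Q$, with $C_0$ a sufficiently large universal constant. A tree foliation is \emph{admissible} if its regular leaves have area less than $2a$ and diameter less than $d$. We have to show that $N$ has an admissible foliation.

\section{Surgery and intrinsic diameter}\label{sec:surgery}

\subsection{Domains and roundings}
A \emph{domain} is a compact connected $3$-manifold with corners $W\subset N$ whose boundary consists of a piecewise smooth \emph{outer sphere} $\Si$ and possibly some \emph{inner spheres}. The inner spheres are required to be boundary spheres of $N$ other than the large one. Corners are modeled on $[0,\infty)^3$, so all dihedral angles are less than $\pi$.

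\begin{definition}
A \emph{rounding} of $\Si$ is a sequence of smooth embedded spheres $\Si_j\subset\Int W$, parallel to $\Si$ and converging to it in the Hausdorff distance, with the following property. If $x_j\in\Si_j$ converge to $x$, then every limit of the unit normals at $x_j$ that point away from $\Si$ is a nonnegative combination of the inner normals of the faces through $x$.
\end{definition}

Each $\Si_j$ is the outer sphere of a domain $W_j\subset W$.

\begin{lemma}\label{lem:rounding}
For every rounding, $\Area(\Si_j)\to\Area(\Si)$ and $\diam(\Si_j)\to\diam(\Si)$. If $\Si_j$ and $\Si_j'$ are roundings with $\Si_j\cap\Si_j'=\emptyset$, then for large $j$ the region between them is foliated by spheres, and any choice of one leaf for each $j$ is again a rounding.
\end{lemma}

\begin{proof}
Take a vector field that points into $W$ along all faces. Its flow identifies a neighborhood of $\Si$ with $S^2\times(-1,1)$, so that $\Si$ is the graph of a piecewise smooth function $u$. For large $j$ the sphere $\Si_j$ is uniformly transverse to the flow. Hence it is the graph of a function $u_j$. The $u_j$ are uniformly Lipschitz and converge to $u$, in $C^1_{loc}$ away from the edges. So the induced metrics on $S^2$ are uniformly bounded and converge away from the edges, and the areas converge.

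Choose a fine finite net in $\Si$ and join its points by almost shortest paths that meet the edges in finitely many points. The lengths of these paths converge, so $\limsup\diam(\Si_j)\leq\diam(\Si)$. The opposite inequality follows from the lower semicontinuity of length.

For the last claim, use the graphs of $(1-t)u_j+tu_j'$. Their conormals are convex combinations of those of $\Si_j$ and $\Si_j'$.
\end{proof}

\begin{definition}
A domain $W$ is \emph{good} if, for every rounding of its outer sphere, the domains $W_j$ have admissible foliations for all large $j$. Otherwise it is \emph{bad}.
\end{definition}

\begin{lemma}\label{lem:good}
Suppose that $\Area(\Si)<2a$ and $\diam(\Si)<d$.
\begin{enumerate}
\item If for one rounding infinitely many $W_j$ have admissible foliations, then $W$ is good.
\item If $\Si$ is smooth, then $W$ is good if and only if it has an admissible foliation.
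\item If $W$ is bad, then for every rounding all but finitely many $W_j$ are bad.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $\Si_i'$ be another rounding. Choose $j(i)\to\infty$ slowly, so that $W_{j(i)}$ has an admissible foliation and lies inside $\Si_i'$. Fill the region between the two spheres by Lemma \ref{lem:rounding}.

If $\Si$ is smooth, the same interpolation joins $\Si$ to any late member of a rounding. Conversely, the leaves of a foliation of $W$ that approach $\Si$ form a rounding. This gives (2), and (3) follows from (1) and (2).
\end{proof}

\subsection{Neck-pinching with bounded diameter}

\begin{lemma}\label{lem:paths}
Let $\Gamma$ be a union of disjoint simple closed curves of total length $L$ in a sphere $\Si$, and let $\Omega$ be the closure of a component of $\Si\setminus\Gamma$. Then $\dist_\Omega(x,y)\leq\dist_\Si(x,y)+L/2$ for all $x,y\in\Omega$.
\end{lemma}

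\begin{proof}
A path that leaves $\Omega$ through a boundary curve must return through the same curve. Going along the path, replace the portion between the first and last visits to each such curve by the shorter arc of that curve.
\end{proof}

A neck-pinch along a disc closes the disc up through a growing family of annuli. The next lemma chooses these annuli so that none of them has points far from the boundary of the disc.

\begin{lemma}\label{lem:annuli}
Let $\Delta$ be a smooth Riemannian disc of inradius at most $1$. There is a smooth function $h:\Delta\to[0,1]$, vanishing exactly on $\partial\Delta$, whose only critical point is a nondegenerate maximum with value $1$, and such that every $y\in\Delta$ is joined to $\partial\Delta$ inside $\{h\leq h(y)\}$ by a path of length at most $C$.
\end{lemma}

\begin{proof}
Since $\Delta$ is conformal to the round disc, it has arbitrarily fine triangulations by uniformly shaped triangles. In such a triangulation every vertex is joined to $\partial\Delta$ by an edge path of length at most $C$. Let $T$ be a forest of shortest edge paths, containing one path from each vertex to $\partial\Delta$. The complement of $T\cup\partial\Delta$ is an open disc, so the remaining edges are dual to a tree whose vertices are the triangles.

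Starting from $K_0=\partial\Delta$, add the edges of $T$ one at a time, in order of distance from $\partial\Delta$. Then add all triangles but one, each time choosing a leaf of what is left of the dual tree, together with its one missing edge. This gives subcomplexes $K_0\subset K_1\subset\dots\subset K_m$, each an elementary expansion of the previous one. Every point of $K_i$ is joined to $\partial\Delta$ within $K_i$ by a path of length at most $C$.

Take thin smooth regular neighborhoods $U_i$ of $K_i$, with thickness increasing slightly in $i$. They are annuli. Pass from $U_i$ to $U_{i+1}$ through a smooth, strictly increasing family of annuli, by pushing a finger along the new edge, or by sweeping the new triangle from its two old sides. At each moment every point of the annulus is joined inside it to $K_i$ by a path of length comparable to the mesh. Finally, shrink the complement of $U_m$ to a point. Let $h$ be the parameter of the resulting family, suitably normalized.
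\end{proof}

Let $\Delta_1,\dots,\Delta_m$ be disjoint embedded discs in a domain $W$. Assume that they meet $\partial W$ exactly along their boundaries, that these lie in the outer sphere $\Si$, and that the discs are transverse to the faces and edges and miss the vertices. They cut $W$ into domains that we call \emph{pieces}. The outer sphere of a piece consists of one component of $\Si\setminus\bigcup\partial\Delta_i$ and the discs adjacent to it.

\begin{proposition}\label{prop:pinch}
Suppose that $\diam(\Si)\leq Q$, that the discs have inradius at most $1$, and that their boundaries have total length at most $Q$. Suppose also that
$$\Area(\Si')+2\Area(\Delta_i)<2a$$
for all $i$, whenever $\Si'$ is $\Si$ or the outer sphere of a piece obtained by cutting along some of the discs. If all pieces obtained by cutting along all of the discs are good, then $W$ is good.
\end{proposition}

\begin{proof}
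By Lemma \ref{lem:paths}, every $\Si'$ has diameter at most $2Q$. Cutting along one disc at a time, we may thus assume that there is only one disc $\Delta$, and that $\diam(\Si)\leq2Q$. Let $\gamma=\partial\Delta$.

We first describe the neck-pinch when $\Si$ is smooth. Take $h$ from Lemma \ref{lem:annuli}. Choose a thin tubular neighborhood $\Delta\times[-1,1]$ with coordinates $(y,s)$, such that $\gamma\times[-1,1]\subset\Si$. Extend $h(y)$ from this tube to a smooth function $\delta\geq0$ on $W$ that vanishes exactly on $\Si$ and has nonzero differential there. Let $\beta(s)$ be smooth and even, equal to $s^2$ near $0$, with $\beta'>0$ on $(0,\frac12)$ and $\beta=1$ on $[\frac12,1]$. Extend it by $1$ outside the tube. For small $\kappa>0$ put
$$F=\delta\,(\beta+\kappa).$$
The only critical point of $F$ in $\{F\leq2\kappa\}$ is a nondegenerate saddle, at the maximum of $h$ on $\Delta$. The level set $\{F=\kappa\tau\}$ is one sphere for $0\leq\tau<1$ and two spheres for $1<\tau\leq2$. In the tube it is given by
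\begin{equation}\label{eq:profile}
h(y)=\frac{\kappa\tau}{\beta(s)+\kappa}.
\end{equation}

Fix a small $\eta>0$ and let $\kappa\to0$. Uniformly in $\tau$, the level set consists of
\begin{itemize}
\item[(i)] two discs, $C^1$-close to the components of $\Si\setminus\{|s|<\eta\}$;
\item[(ii)] two sheets, $C^1$-close to $\{\eta\leq h\leq\tau-\eta\}\subset\Delta$, if this set is nonempty;
\item[(iii)] a remainder, on which $|s|<\eta$ and either $h<\eta$ or $h>\tau-\eta$.
\end{itemize}
In \eqref{eq:profile}, $h$ is a monotone function of $|s|$. Hence the remainder is swept out by arcs that lie over gradient lines of $h$ and end on (i) or (ii), and both the lengths of these arcs and the area of the remainder tend to $0$ with $\eta$. The area of each leaf is therefore at most $\Area(\Si)+2\Area(\Delta)$, up to an arbitrarily small error.

To estimate the diameter, take a point of (ii) lying over $y$. The path of Lemma \ref{lem:annuli} stays in $\{h\leq h(y)\}$, so it lifts to the same sheet until it reaches $\{h=\eta\}$. A short arc then leads to (i). Thus every point of a leaf is within distance $C$ of (i). By Lemma \ref{lem:paths}, each disc in (i) has diameter at most $3Q$. When $\tau<1$, the two discs are joined by a path of length at most $C$ that goes up one sheet, over the fold and down the other. So every leaf has diameter at most $CQ<d$.

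In the tube, $dF=(\beta+\kappa)\,dh+h\beta'\,ds$. It follows that, as $\kappa\to0$, the two components of $\{F=2\kappa\}$ are roundings of the outer spheres of the two pieces.

Now let $\Si$ be arbitrary and take a rounding $\Si_j$. By transversality, $\Delta\cap W_j$ is a smooth disc for large $j$, and the length of its boundary converges to that of $\gamma$. Apply the construction to $W_j$, with $\kappa_j\to0$ sufficiently fast. The last leaves form roundings of the outer spheres of the two pieces of $W$. These pieces are good, so for large $j$ the foliation extends to an admissible foliation of $W_j$. We conclude by Lemma \ref{lem:good}.
\end{proof}

\subsection{Total mean curvature}
We use the sign convention in which the boundary of a Euclidean ball has $H>0$. Call a function \emph{strictly $2$-convex} if its Hessian has positive trace on every $2$-plane. The regular sublevel sets of such a function are strictly mean convex, and a strictly mean convex surface is the zero set of such a function, namely $e^{Ku}-1$, where $u$ is the signed distance and $K$ is large (cf.\ \cite{Sh}).

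\begin{lemma}\label{lem:H}
Let $\Si$ be the outer sphere of a domain, with edges of total length $L$. It has a rounding with
$$\limsup_j\int_{\Si_j}|H|\leq\int_{\mathrm{faces}}|H|+\pi L.$$
If each face is either strictly mean convex, or minimal with nonempty boundary, then the $\Si_j$ can be chosen strictly mean convex.
\end{lemma}

\begin{proof}
Near $\Si$, the domain is given by $\max_i u_i\leq0$, where the $u_i$ are defining functions of the faces. Replace the maximum by a regularized maximum $m_\eta$. This is a smooth convex function that differs from the maximum only where the two largest arguments are $O(\eta)$ apart, and whose partial derivatives are nonnegative with sum $1$. As $\eta\to0$, the surfaces $\{m_\eta(u_i)=-\eta\}$ form a rounding.

Along an edge, the rounded strip has width $O(\eta)$. Its mean curvature is, up to a bounded term and a factor $1+o(1)$, the curvature of a convex cross-section that turns through an angle less than $\pi$. Near a vertex, the curvature is $O(1/\eta)$ on a set of area $O(\eta^2)$. This proves the inequality.

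For the second claim, take a function $w$ without critical points on a minimal face and put $\psi=e^{Kw}$. For large $K$ we have $\Delta\psi+(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu))\psi>0$. So pushing the face inwards by a small multiple of $\psi$ makes it strictly mean convex. After this arbitrarily small change, we can take all $u_i$ strictly $2$-convex. Then $m_\eta(u_i)$ is strictly $2$-convex as well.
\end{proof}

From now on, a \emph{mean convex domain} is a domain whose outer sphere $\Si$ is smooth, strictly mean convex, contained in $\Int N$, and of area less than $a$. We write
$$E(W)=\int_\Si H.$$

We recall the theorem of W. Meeks and S.-T. Yau (\cite{MY}, see also \cite{HS}). In a compact $3$-manifold whose boundary has $H\geq0$, disjoint smooth simple closed curves on the boundary that are contractible in the manifold bound least area discs, and these discs are embedded and pairwise disjoint. For curves on the outer sphere of a mean convex domain, the maximum principle shows that the discs miss the inner spheres and meet $\Si$ only along their boundaries, transversally. In particular they are stable.

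\begin{lemma}\label{lem:cut}
Let $W$ be a bad mean convex domain with $\diam(\Si)\leq Q$. Let $\Gamma\subset\Si$ be a union of disjoint smooth simple closed curves of total length $L\leq Q$. Then there are a component $\Omega$ of $\Si\setminus\Gamma$ and a bad domain $P\subset W$ whose outer sphere consists of $\Omega$ and disjoint stable minimal discs spanning $\partial\Omega$. This sphere has area at most $\Area(\Si)$ and diameter at most $\diam(\Omega)+2$.

Moreover, it has a rounding whose members bound bad mean convex domains $W_j$ with
$$\limsup_j E(W_j)\leq\int_\Omega H+\pi L.$$
\end{lemma}

\begin{proof}
Span the curves by least area discs in $W$. Each disc has area at most that of either side of its boundary in $\Si$. So it has area at most $\frac12\Area(\Si)$, and by hypothesis (3) of Theorem \ref{thm:B} its inradius is at most $1$.

For any subfamily of the curves and any complementary component $\Omega$, the boundary curves of $\Omega$ bound disjoint discs in $\Si\setminus\Omega$. Comparing with these discs, we see that the outer sphere of every piece has area at most $\Area(\Si)$. Hence Proposition \ref{prop:pinch} applies, and some piece $P$ is bad. The last statement follows from Lemmas \ref{lem:H} and \ref{lem:good}.
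\end{proof}

\subsection{Returning to universal bounds}
A mean convex domain is \emph{standard} if
$$\diam(\Si)\leq11\qquad\text{and}\qquad E(W)\leq600.$$

\begin{proposition}\label{prop:standard}
Every bad mean convex domain $W$ with $\diam(\Si)\leq Q$ contains a bad standard domain whose outer sphere has area at most $\Area(\Si)+\eps$. Here $\eps>0$ is arbitrary.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:cut} in two ways. Each application increases the area by an arbitrarily small amount.

\emph{Reducing the diameter.} This cut is adapted from \cite[Section 3.4]{LMR}. Fix $p\in\Si$ and a smooth function $u$ on $\Si$ with $|u-\dist_\Si(p,\cdot)|\leq\frac1{10}$ and $|\nabla u|\leq2$. By the coarea formula there are regular values $t_j\in(j,j+\frac12)$, $j\geq1$, whose level sets have total length at most $4\Area(\Si)\leq4$. Let $U_j$ be the component of $\{u\leq t_j\}$ containing $p$, and let $\Gamma=\bigcup\partial U_j$.

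Let $\Omega$ be a component of $U_{j+1}\setminus U_j$. Since $U_j$ is connected and $\Si$ is a sphere, the component of $\Si\setminus U_j$ that contains $\Omega$ is bounded by a single curve $\gamma$. A shortest path from a point of $\Omega$ to $p$ reaches $\gamma$ within length $2$. So any two points of $\Omega$ are at distance at most $6$ in $\Si$, and the same holds for $\Omega=U_1$. By Lemma \ref{lem:paths}, $\diam(\Omega)\leq8$. We obtain a bad mean convex domain whose outer sphere has diameter at most $11$, and $E$ has increased by at most $4\pi+1$.

\emph{Reducing the total mean curvature.} Suppose that $\diam(\Si)\leq11$. By \cite{Li14}, every Riemannian $2$-sphere $\Si$ has a Morse function whose level sets have length at most $52\sqrt{\Area(\Si)}\leq52$. Choose a regular level set $\Gamma$ such that each side carries at most $2/3$ of the measure $H\,dA$. We obtain a bad mean convex domain with $E\leq\frac23E(W)+52\pi+1$, whose outer sphere has diameter at most $40$.

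Apply the first cut once. Then repeatedly apply the second cut followed by the first. After each round the diameter is at most $11$, and $E$ has been replaced by at most $\frac23E+180$. After finitely many rounds $E\leq600$.
\end{proof}

\section{Foliating small mean convex balls}\label{sec:small}

Embed $M$ isometrically in a Euclidean space. There is a constant $K_M$ such that the Euclidean mean curvature vector of any surface in $M$ has length at most $|H|+K_M$. P. Topping's inequality \cite{To} then gives, for every closed connected smooth surface $\Si\subset M$,
\begin{equation}\label{eq:topping}
\diam(\Si)\leq C\int_\Si(|H|+K_M).
\end{equation}
The constant $K_M$ is not universal, so we can only use \eqref{eq:topping} when the area is very small.

\begin{lemma}\label{lem:density}
There is $r_1>0$, depending on $M$, such that the outer sphere of every mean convex domain with $E\leq601$ satisfies
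$$\Area(\Si\cap B(p,r))\leq601\,r\qquad\text{for all }p\in M,\ r\leq r_1.$$
\end{lemma}

\begin{proof}
Let $m(r)$ be the area of $\Si$ in the Euclidean ball of radius $r$ about $p$, which contains $B(p,r)$. The field $(x-p)/\max(r,|x-p|)^2$ has tangential divergence $2/r^2$ in that ball and nonnegative tangential divergence outside it. By the first variation formula,
$$\frac{2m(r)}{r^2}\leq\int_\Si\frac{H+K_M}{\max(r,|x-p|)}.$$
In particular $m(r)\leq(601+K_M)r$ for all $r$. For $r\leq1$ we split the integral of the term $K_M$ at $|x-p|=\sqrt r$ and get
$$2m(r)\leq601\,r+K_Mr^2\Big(\frac{m(\sqrt r)}{r}+\frac1{\sqrt r}\Big)\leq601\,r+K_M(602+K_M)\,r^{3/2}.$$
The lemma follows.
\end{proof}

\begin{proposition}\label{prop:small}
There is $r_0\in(0,r_1/2)$ such that every standard domain contained in a ball of radius $r_0$ is good.
\end{proposition}

\begin{proof}
Small balls are convex and contain no closed minimal surfaces. So the domain $W$ has no inner spheres and is a ball.

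\emph{Step 1: minimal coordinate planes.} After rescaling by $1/r_0$, the metric near $W$ is smoothly close to the Euclidean one. Solve the Dirichlet problem for minimal graphs with constant boundary values over a large disc in each of the three coordinate planes. By the implicit function theorem, the solutions form three foliations that are smoothly close to the standard ones. This gives $2$-bilipschitz coordinates $x_1,x_2,x_3$ in which every plane $\{x_i=\mathrm{const}\}$ is minimal. They are defined near a coordinate cube $J_0$, of side at most $Cr_0$, that contains $W$ in its interior.

Approximate a defining function of $W$ in $C^2$ by polynomials in $x$. By Lemma \ref{lem:good}, we may then assume that $W=\{f\geq0\}\cap J_0$, where $f$ is a polynomial with $df\neq0$ on $\Si=\partial W$, and that $W$ is a mean convex domain with $E(W)\leq601$.

If a coordinate plane $\Pi$ is transverse to $\Si$, then \emph{every component of $W\cap\Pi$ is a disc}. Indeed, a component $\gamma$ of $\Si\cap\Pi$ bounds an embedded minimal disc in $W$, by Meeks--Yau. By the maximum principle, applied to the minimal foliation containing $\Pi$, this disc lies in $\Pi$. So the planar disc bounded by $\gamma$ is contained in $W$.

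\emph{Step 2: subdivision.} We subdivide $J_0$ repeatedly. A box $J$ with longest side $\ell$ is divided by a coordinate plane $\Pi$ through the middle third of a longest side. By Lemma \ref{lem:density}, $\Area(\Si\cap J)\leq C\ell$. By the coarea formula and Sard's theorem, we can choose $\Pi$ so that
$$\operatorname{length}(\Si\cap J\cap\Pi)\leq C,$$
and so that $\Si$ is transverse to $\Pi$ and to the faces and edges of the new boxes, and misses their vertices.

Let $P$ be a component of $W\cap J$. The intersection of a planar disc with a rectangle has simply connected components, so $P\cap\Pi$ is a union of discs. Their boundaries have total length at most $C$, and their inradii are at most $Cr_0$. By induction, all such components $P$ are balls.

Each of the six faces of $J$ is disjoint from $W$ or lies in a rectangle used in an earlier division. Hence the edges of $P$ have total length at most $C$, however many divisions have been made. The faces of $P$ are minimal or lie in $\Si$. By Lemma \ref{lem:H}, $\partial P$ has a rounding with $\int|H|\leq C$. Also $\Area(\partial P)\leq Cr_0$, by Lemma \ref{lem:density}. If $K_Mr_0\leq1$, then \eqref{eq:topping} and Lemma \ref{lem:rounding} give $\diam(\partial P)\leq C$.

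We take $Q$ larger than these constants, and $r_0$ small compared with $a$. Then Proposition \ref{prop:pinch} shows that $P$ is good if the components of $W$ in the two halves of $J$ are good. So it suffices to find $\ell_0>0$, which may depend on $f$, such that $P$ is good whenever $J$ has sides at most $\ell_0$.

\emph{Step 3: the smallest boxes.} Let $J=\prod[a_i,b_i]$, let $c\in J$, and consider the polynomial
$$\varphi=f\cdot\big(1-K|x-c|^2\big)\prod_{i=1}^3(x_i-a_i)(b_i-x_i).$$
We claim that $-\log\varphi$ is strictly $2$-convex in $\Int P$ if $K$ is large and $\ell_0$ is small, depending only on $f$ and the chart.

Let $\lambda$ be $f$ or one of the six linear factors. At points of $P$, for every $2$-plane $V$,
$$\tr_V\nabla^2\lambda\leq K_1\big(\,|d\lambda|_V|+\lambda\big),$$
with $K_1$ independent of $J$. For a linear factor this holds because the left side vanishes when $d\lambda|_V=0$, the coordinate planes being minimal. For $f$ it holds by compactness, because the left side is negative when $f=0$ and $df|_V=0$. Writing $z=|d\lambda|_V|/\lambda$, we get
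$$\tr_V\nabla^2(-\log\lambda)\geq z^2-K_1z-K_1\geq-K_2.$$
Fix $K>14K_2$. If $\ell_0$ is small, then $1-K|x-c|^2\geq\frac12$ on $J$, and the Hessian of $-\log(1-K|x-c|^2)$ has trace at least $K/2$ on every $2$-plane. This proves the claim.

The function $-\log\varphi$ is proper on $\Int P$ and has no critical points near $\partial P$. For generic $c$ it is a Morse function with distinct critical values. By the claim, all critical points have index $0$ or $1$. Attaching $1$-handles never kills first homology, and $P$ is a ball. So every component of a regular sublevel set is a ball, and the level sets of $\varphi$ form a tree foliation of each region $\{\varphi\geq t\}\cap P$ with $t>0$ small. As $t\to0$, the boundaries of these regions form a rounding of $\partial P$.

Each leaf is a component of a real algebraic surface of degree at most $n=\deg f+8$, and lies in $J$. By Crofton's formula its area is at most $C(n)\ell_0^2$. By the theorem of D. D'Acunto and K. Kurdyka \cite{DK}, a component of an algebraic surface of degree $n$ that lies in a Euclidean ball of radius $r$ has intrinsic diameter at most $C(n)r$. So the foliation is admissible when $\ell_0$ is small enough, and $P$ is good by Lemma \ref{lem:good}.
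\end{proof}

\section{Proof of Theorem \ref{thm:B}}\label{sec:proof}

Near a point of an inner sphere $S$ we use Fermi coordinates $(y,s)$. Here $y$ are normal coordinates on $S$ and $s\geq0$ is the distance to $S$ in $N$.

\begin{proposition}\label{prop:limit}
Let $W$ be a bad mean convex domain with $\diam(\Si)\leq Q$ and $\Area(\Si)<\alpha\leq a$. Then there are an inner sphere $S$ of $W$ and a decreasing sequence of bad domains $P_j\subset W$ with $\bigcap P_j=S$, such that:
\begin{enumerate}
\item the outer sphere of $P_j$ has area less than $\alpha$ and diameter at most $614$, and each of its faces is strictly mean convex or a minimal disc;
\item in Fermi coordinates at some point of $S$, the domain $P_j$ contains a slab $\{|y|\leq b_0,\ 0\leq s\leq u_j(y)\}$ whose top lies in the interior of a face of the outer sphere. Here $b_0>0$ is fixed, $u_j>0$, and $u_j\to0$ in $C^1$.
\end{enumerate}
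In particular, a mean convex domain with $\diam(\Si)\leq Q$ and without inner spheres is good.
\end{proposition}

\begin{proof}
Consider all pairs $(p,r)$, where $p$ is in a countable dense subset of $M$ and $r=2^{-m}r_0$, $m\geq0$. Let $(p_j,\varrho_j)$ be a sequence in which every such pair occurs infinitely often.

By Proposition \ref{prop:standard}, $W$ contains a bad standard domain $W^1$. Given a bad standard domain $W^j$, Lemma \ref{lem:density} and the coarea formula provide a radius in $(\varrho_j,2\varrho_j)$ such that the geodesic sphere of this radius about $p_j$ meets the outer sphere of $W^j$ transversally, in curves of total length at most $1202$. Cut along these curves by Lemma \ref{lem:cut}, and let $P_j$ be a bad piece. By Lemma \ref{lem:paths}, its outer sphere has diameter at most $11+601+2=614$. By Lemma \ref{lem:cut} and Proposition \ref{prop:standard}, $P_j$ contains a bad standard domain $W^{j+1}$. The area can be kept below $\alpha$ at every step. This gives (1).

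Let $Z=\bigcap P_j=\bigcap W^j$. It is compact and connected. By Proposition \ref{prop:small}, it is not a point. Since the $P_j$ decrease to $Z$, their boundaries converge in the Hausdorff distance to the boundary $\partial Z$ of $Z$ in $M$.

\emph{Claim: $\partial Z$ is a closed embedded minimal surface.} The outer sphere of $P_j$ consists of stable minimal discs and one further face $\Omega_j$. Call an open set $O\subset M$ \emph{regular} if $O\cap\overline{\Omega}_j=\emptyset$ for infinitely many $j$. For these $j$, the set $\partial P_j\cap O$ is a properly embedded minimal surface of bounded area, made of parts of stable discs and inner spheres. By R. Schoen's curvature estimate \cite{Sc}, a subsequence converges smoothly in $O$, possibly with multiplicity. So $\partial Z\cap O$ is a properly embedded minimal surface.

The face $\Omega_j$ lies on one side of the geodesic sphere that we used. Hence, for every pair $(p,r)$, either $B(p,r)$ or $M\setminus\overline{B(p,2r)}$ is regular. It follows that there is at most one point $x_0$ without a regular neighborhood.

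If there is such a point, then the complement of every small closed ball about $x_0$ is regular. Schoen's estimate then bounds the second fundamental form of $\partial Z\setminus\{x_0\}$ by a multiple of $1/\dist(\cdot,x_0)$. By the theorem of W. Meeks, J. P\'erez and A. Ros \cite{MPR}, a minimal lamination of a punctured ball that satisfies such a bound extends across the puncture. Since $\partial Z$ is properly embedded away from $x_0$, the extension is an embedded surface. Also, $x_0$ cannot be an isolated point of $\partial Z$, because $Z$ is closed, connected and not a point. This proves the claim.

The region $N$ is geometrically prime and $Z$ misses its large sphere. So every component of $\partial Z$ meets one of the other boundary spheres, and equals it by the maximum principle. Therefore $Z\cap\Int N$ is both open and closed in $\Int N$. It is not all of $\Int N$, so it is empty. We conclude that $Z$ is a single boundary sphere $S$, and $S$ is an inner sphere of $W$ and of every $P_j$.

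Finally, take a point of $S$ with a regular neighborhood, and pass to the corresponding subsequence. Over a small disc $\{|y|\leq b_0\}$, the set $\partial P_j$ is a finite union of disjoint graphs that tend to $0$ smoothly. One of them is $S$. There is at least one more, because $P_j$ shrinks to $S$. Let $u_j$ be the lowest positive one. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Remove from $N$ a thin collar of the large sphere. What remains is a mean convex domain whose outer sphere has area less than $A$ and diameter at most $2$. By Lemma \ref{lem:good}, it suffices to show that this domain is good.

Suppose that it is bad, and apply Proposition \ref{prop:limit} with $\alpha=A$. Fix $b<b_0/2$, small compared with $a$ and with the local geometry of $M$ and $S$. Then take $j$ so large that $S$ is the only inner sphere of $P_j$ and $u_j$ is very small in $C^1$, compared with $b$. By Lemmas \ref{lem:H} and \ref{lem:good}, a sufficiently fine rounding of $P_j$ gives a bad mean convex domain $W$ with the following properties. Its outer sphere $\Si$ has area less than $A$ and diameter at most $615$. Its only inner sphere is $S$. It contains a slab
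$$G=\{|y|\leq2b,\ 0\leq s\leq u(y)\},$$
whose top lies in $\Si$, with $u$ as small in $C^1$ as we wish.

We drill a hole through the slab. Let $V$ be obtained from $W$ by removing the points of $G$ with
$$|y|<b+s^2/b.$$
Along $s=0$, the wall of the hole has mean curvature $2/b-1/b+O(1)>0$ with respect to $V$. Since $u$ is small, the whole wall is strictly mean convex and transverse to $\Si$ and $S$.

Thus $V$ is a domain without inner spheres. Its boundary is a single sphere with three faces: the wall, $\Si$ minus a disc, and $S$ minus a disc. The first two are strictly mean convex and the third is minimal. The wall has smaller area than the two removed discs, so $\Area(\partial V)<A+A'=a$. By Lemma \ref{lem:paths}, $\diam(\partial V)\leq617$. By Lemma \ref{lem:H}, $\partial V$ has a rounding whose members bound mean convex domains without inner spheres. These are good by Proposition \ref{prop:limit}. Hence $V$ is good.

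It remains to foliate the hole. Parametrize $G$ by a cylinder $\{|z|\leq2b\}\times[0,1]$, using $s/u(y)$ as the second coordinate and adjusting $y$ slightly so that the wall becomes $\{|z|=b\}$. This parametrization is $2$-Lipschitz in $z$, and its vertical segments have length much less than $b$.

In the cylinder we use surfaces of revolution. Their profile curves start as the top and bottom sides of the rectangle $[0,2b]\times[0,1]$. The two curves bend towards each other, remaining monotone, until they meet on the axis in a nondegenerate saddle. After that they form a single curve, made of two monotone arcs, which moves outwards until it rounds off the top, left and bottom sides of $[b,2b]\times[0,1]$. Near $|z|=2b$ the curves stay horizontal and close to the top and bottom, so the surfaces continue outside $G$ as leaves of thin collars of $\Si$ and $S$.

We obtain a tree foliation that starts with $\Si$ and $S$, has one saddle, and ends with an arbitrarily late member of a rounding of $\partial V$. Inside $G$, each leaf has area $O(b^2)$ and is swept out by arcs of length $O(b)$. So the leaves have area at most $a+O(b^2)<2a$ and diameter at most $616+O(b)<d$. Since $V$ is good, this foliation extends to an admissible foliation of $W$. This contradicts the fact that $W$ is bad.

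Hence $N$ has an admissible foliation. Undoing the scaling gives the bounds of Theorem \ref{thm:B}.
\end{proof}

\end{document}
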